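\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sU}{\mathsf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\hsigma}{\hat\sigma}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\rad}{\mathfrak r}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
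\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Resurgence of the Decomposition for Toric Bundles]{Resurgence and Analytic Decomposition of Equivariant Quantum Cohomology of Toric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\to B$ be a toric bundle whose base has convergent quantum cohomology. Koto decomposed the equivariant quantum connection of $E$ into copies of that of $B$, by a gauge transformation which is analytic in the parameters but formal in the variable $z$. We lift it to a holomorphic gauge transformation on any sector of opening less than $\pi$, with Stokes constants that depend only on the fiber. We prove that the formal series is resurgent and locate the possible singularities of its Borel transform. The series is generically divergent. It is Borel summable outside a set of directions of Hausdorff dimension zero if the quantum connection of $B$ has exponential type, or if the equivariant parameter is proportional to a cocharacter.
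\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a smooth projective variety, and let $E\to B$ be the toric bundle with smooth projective fiber $X$ obtained as a fiberwise GIT quotient of a sum of line bundles $L_1\oplus\dots\oplus L_N$. The torus $T=(\C^\times)^N$ acts on the fibers. Brown \cite{Brown} proved a mirror theorem for $E$, and Coates, Givental and Tseng \cite{CGT} factorized its fundamental solution through those of the $T$-fixed sections. Koto \cite{Koto} proved that the equivariant quantum cohomology $QH^*_T(E)$ converges if $QH^*(B)$ does. He also constructed a gauge transformation
\[
\bR=\sum_{n\ge0}\bR^{(n)}z^n
\]
from the equivariant quantum connection $\nabla^E$ to a direct sum of pull-backs of $\nabla^B$, with analytic coefficients $\bR^{(n)}$. Since then, a formal decomposition has been found for non-split projective bundles \cite{IK}, and convergence in the parameters has been proved for flag varieties \cite{LLYZ} and GKM manifolds \cite{Ir26,Mil}.

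The series $\bR$ identifies only the $z$-adic completions of the two connections, so it cannot be applied to actual flat sections. The purpose of this paper is to remove the completion.

\begin{theorem}[Theorems \ref{thm:lift} and \ref{thm:borel}, Proposition \ref{prop:div}]\label{thm:main}
Suppose that $QH^*(B)$ converges.

{\rm(1)} On every sector of opening less than $\pi$, the series $\bR$ is the Gevrey asymptotic expansion of a gauge transformation which is holomorphic in all variables, including $z$ and the equivariant parameter $\lambda$.

{\rm(2)} The Borel transform of $\bR$ has endless analytic continuation.

{\rm(3)} If $\dim X>0$, then $\bR$ diverges outside a meager set of parameters.
\end{theorem}

To make this precise we need some notation. Let $F=X^T$ and $\Lambda_j=c_1(L_j^\vee)$. The parameters of $QH_T^*(E)$ are written as $p=(\lambda,t,w)$. Here $t$ parametrizes $H^{\le2}(X)$, and $w$ collects the K\"ahler parameters of $B$ and the remaining bulk parameters; see Section \ref{subsec:formal}. The decomposition of \cite{Koto} consists of maps $\tau_\alpha(p)\in H^*(B)$ and series $\bR=(\bR_\alpha)_{\alpha\in F}$. They are multi-valued and holomorphic near the set
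\[
\cZ=\{(\lambda,t,0) : (\lambda,e^{t_1},\dots,e^{t_k})\in\mathcal U\setminus\mathcal D\},
\]
where $\mathcal U$ is a sufficiently small polydisc about the origin and $\mathcal D$ is a hypersurface not containing $\{\lambda=0\}$. A point is always understood to come with a choice of branch.

A \emph{sector over} a closed arc $I$ of directions is a set $\{0<|z|<\eps,\ \dist(\arg z,I)<\eps\}$. We write $f\sim\sum f_nz^n$ on a sector if
\[
\Bigl|f-\sum_{j<n}f_jz^j\Bigr|\le C^{n+1}n!\,|z|^n\qquad(n\ge0)
\]
uniformly in the parameters. Let $\bL_B$ be the fundamental solution of $B$. For $\alpha,\beta\in F$ and $m\in\Z^N$ put
\[
\Phi_{\alpha\beta m}=\bL_B(\tau_\alpha,z)^{-1}\,e^{2\pi i\,m\cdot(\lambda+\Lambda)/z}\,\bL_B(\tau_\beta,z).
\]

\begin{theorem}\label{thm:lift}
Suppose that $QH^*(B)$ converges, and let $p_0\in\cZ$. For each closed arc $I$ of length less than $\pi$ there is an invertible holomorphic matrix $\bR_I$, defined on the product of a neighborhood of $p_0$ with a sector over $I$, such that the following hold.

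{\rm(1)} $\bR_I$ intertwines $\nabla^E$ with $\bigoplus_\alpha\tau_\alpha^*\nabla^B$, intertwines the grading operators, and satisfies $\bR_I\sim\bR$.

{\rm(2)} Near $p_0$ and over any direction in $I\cap I'$,
\begin{equation}\label{eq:stokesE}
\bR_{I',\alpha}=\bR_{I,\alpha}+\sum_{\beta,m}n_{\alpha\beta m}\Phi_{\alpha\beta m}\bR_{I,\beta},
\qquad |n_{\alpha\beta m}\Phi_{\alpha\beta m}|\le Ce^{-c(1+|m|)/|z|}
\end{equation}
with $c,C>0$. The constants $n_{\alpha\beta m}\in\C$ do not depend on $B$ or on $L_1,\dots,L_N$. If $\lambda=0$ at $p_0$, only finitely many of them are non-zero.
\end{theorem}

Let $\sU_\alpha$ be quantum multiplication by the Euler vector field of $B$ at $\tau_\alpha$. We say that $B$ has \emph{exponential type} at $\tau_\alpha$ if its quantum connection in the $z$-direction is, over $\C(\!(z)\!)$, a sum of regular singular connections twisted by functions $e^{v/z}$. This holds, for example, if $K_B$ is nef or if the quantum product at $\tau_\alpha$ is semisimple. It is conjectured to hold in general \cite{KKP}. Put
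\begin{gather*}
\varphi_\alpha(\zeta)=\sum_{n\ge1}\bR_\alpha^{(n)}\frac{\zeta^{n-1}}{(n-1)!},\\
\Sigma_{\alpha\beta m}=\{v_1-v_2-2\pi i\,m\cdot\lambda : v_1\in\Spec\sU_\alpha,\ v_2\in\Spec\sU_\beta\}.
\end{gather*}

\begin{theorem}\label{thm:borel}
Suppose that $QH^*(B)$ converges. The following hold at every point of some open neighborhood of $\cZ$.

{\rm(1)} The series $\varphi_\alpha$ converges near $0$. There is $c>0$ such that, for every $L$, it continues analytically along each path of length at most $L$ which starts at $0$ and afterwards avoids the finite set
\[
\Omega_L=\bigcup_{\beta\in F,\ |m|\le2L/c}\Sigma_{\alpha\beta m}.
\]

{\rm(2)} Suppose that $B$ has exponential type at all the $\tau_\beta$, or that $\lambda\in\C\cdot\Z^N$. Then, for $\theta$ outside a set of Hausdorff dimension zero, $\varphi_\alpha$ continues along the ray $\R_{\ge0}e^{i\theta}$ with at most exponential growth. Thus the Borel sum
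\[
\bR^{(0)}_\alpha+\int_0^{e^{i\theta}\infty}e^{-\zeta/z}\varphi_\alpha(\zeta)\,d\zeta
\]
exists on a disc $\re(e^{i\theta}/z)>C$.
\end{theorem}

No positivity is assumed on $X$, $B$ or the $L_j$. When $B$ is a point, Theorem \ref{thm:borel} gives the resurgence and Borel summability of Givental's $R$-matrix for the big equivariant quantum cohomology of an arbitrary smooth projective toric variety.

\begin{remark}[Earlier work]
At $\lambda=0$ the series $\bR$ solves an ordinary differential equation in $z$, and sectorial lifts come from the Hukuhara--Turrittin theorem. Iritani \cite{Ir20} used this to lift decompositions of toric quantum $D$-modules. The same method applies when $\lambda/z$ is held fixed, the regime studied for projective spaces in \cite{TV,CV}.

For fixed $\lambda\ne0$ there is no such equation, and the question belongs to exact WKB analysis in higher rank. It was treated for $\PP^1$ in \cite{FIMS}. Exponential integrals of closed one-forms, such as the equivariant mirror integrals, are studied in \cite{KS2}. These do not settle our question, because the mirror isomorphism is itself only formal in $z$ in general \cite{Ir07,CCIT}.

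The shape of \eqref{eq:stokesE} is the one predicted by 2d--4d wall-crossing \cite{GMN}. The bound in it combines the support property and the analyticity condition of Kontsevich and Soibelman \cite{KS1}, who proposed that such conditions explain resurgence. Here we derive the bound from shift operators and an $L^2$ estimate for $\bar\partial$.
\end{remark}

\begin{remark}
Two questions remain open here. We do not prove Theorem \ref{thm:borel}(2) for general $\lambda$ without exponential type. We also do not show that the $n_{\alpha\beta m}$ can be chosen to be integers.
\end{remark}

Section \ref{sec:toric} recalls the formal decomposition and shows that, for the fiber, it solves a system of differential and difference equations. Section \ref{sec:sector} constructs sectorial solutions of any such system. In Section \ref{sec:lift} we extend them to the bundle and prove Theorem \ref{thm:lift}. Section \ref{sec:borel} contains the proofs of Theorem \ref{thm:borel} and of divergence. Throughout, $c$ and $C$ are positive constants which may change from line to line. Elementary properties of Gevrey expansions are taken from \cite{Balser}.

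\section{Toric Bundles}\label{sec:toric}

\subsection{The Formal Decomposition}\label{subsec:formal}

We use the conventions of \cite{Koto}, with all Novikov variables set to $1$ by means of the divisor equation. The fundamental solution of a variety $M$ satisfies $z\partial_a\bL_M=\bL_M\circ(\phi_a\star)$. The grading operator is $\cE+z\partial_z+\mu_M$, where $\cE$ is the Euler vector field and $\mu_M=\frac12(\deg-\dim M)$.

Let $\phi_1,\dots,\phi_r$ be the chosen nef basis of $H^2(B)$, and let $P_1,\dots,P_k\in H^2_T(E)$ be the chosen lifts of a nef basis of $H^2(X)$. The big $I$-function of \cite[\S4.1]{Koto} depends on $\lambda$ and on the following variables:
\begin{itemize}
\item $t=(t_0,t_1,\dots,t_k)$, dual to $1,P_1,\dots,P_k$; we put $q_i=e^{t_i}$ for $i\geq1$;
\item the remaining variables $w$, which include the exponentiated coordinates $x_1,\dots,x_r$ dual to $\phi_1,\dots,\phi_r$.
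\end{itemize}
In these coordinates $\cE$ is the sum of $\sum\lambda_j\partial_{\lambda_j}$, a vector field in $t$ independent of $w$, and a diagonal linear vector field in $w$.

We pull back $\nabla^E$ by the mirror map $\hsigma(\lambda,t,w)$, and write $\tau_\alpha,\bR$ for the objects called $\tau_\alpha^\star,\check\bR$ in \cite{Koto}. For a nonzero linear form $a$ in $\lambda$, let
\[
\gamma(a)=a^{-1/2}\exp\Bigl(\frac{a-a\log a}{z}-\sum_{n\ge1}\frac{B_{2n}}{2n(2n-1)}\Bigl(\frac za\Bigr)^{2n-1}\Bigr).
\]
Put $\hGamma_\alpha(\lambda)=\prod_a\gamma(a)$, the product being over the weights of $T_\alpha X$. We need the following facts from \cite[\S4.2 and Theorems 5.14, 6.18, 6.19]{Koto}.

\begin{theorem}[Koto]\label{thm:koto}
Suppose that $QH^*(B)$ converges.

{\rm(1)} The product on $QH^*_T(E)$ and the difference $\hsigma-\sum t_iP_i-\sum\phi_j\log x_j$ are holomorphic near $(\lambda,q,w)=0$.

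{\rm(2)} The functions $\tau_\alpha-\sum\phi_j\log x_j$ and $\bR^{(n)}$ continue holomorphically to a neighborhood of $\cZ$ independent of $n$. The series $\bR$ is invertible and intertwines the connections and the grading operators.

{\rm(3)} The coefficients of the initial branch of $\bR$ are holomorphic at $(q,w)=0$ for generic $\lambda$. After cancelling the exponential prefactors, one has the identity of formal series
\begin{equation}\label{eq:formal}
\bL_B(\tau_\alpha)\,\bR_\alpha=\hGamma_\alpha(\lambda+\Lambda)\,\alpha^*\bL_E(\hsigma).
\end{equation}

{\rm(4)} One has $\bR=\bR^\star\widehat\bR^{-1}$. Here $\widehat\bR$ and $\bR^\star$ are the positive Birkhoff factors of the matrix $\bL_I$ of first derivatives of the big $I$-function and of $(\hGamma_\alpha(\lambda+\Lambda)\alpha^*\bL_I)_\alpha$, respectively. For small $\lambda$, the coefficient of $(q,w)^dz^n$ in $\widehat\bR$ is bounded by $C^{|d|+n+1}|d|^n$.
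\end{theorem}

Denote by $u_\alpha(\lambda,t)$ and $R(\lambda,t,z)$ the restrictions to $w=0$ of $\tau_\alpha$ and $\bR$ \emph{for the bundle $X\to\mathrm{pt}$}. Put $u=\diag(u_\alpha)$. The ring $H^*_T(E)$ is obtained from $H^*_T(X)$ by the base change $\lambda\mapsto\lambda+\Lambda$. Since the $\Lambda_j$ are nilpotent, this substitution makes sense in any holomorphic function.

\begin{lemma}\label{lem:slice}
{\rm(1)} On $\cZ$ we have
\[
\bR=R(\lambda+\Lambda,t,z),\qquad \tau_\alpha-\sum\phi_j\log x_j=u_\alpha(\lambda+\Lambda,t).
\]
The matrices of $\nabla^E$ in the $t$-directions are obtained from those of $\nabla^X$ by the same substitution.

{\rm(2)} Locally on $\cZ$, the coefficient of $z^n$ in $R$ is bounded by $C^{n+1}n!$.
\end{lemma}

\begin{proof}
At $w=0$ only the degree zero term of the $J$-function of $B$ contributes to $\bL_I$. Apart from the factor $\prod x_j^{\phi_j/z}$, the matrix $\bL_I$ is therefore the base change of the corresponding matrix of $X$. Part (1) follows from the uniqueness of the Birkhoff factorizations.

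Series satisfying the bound in (2) are stable under products, derivatives and inversion. The series $\widehat\bR$ is one of them, since $|d|^n\le e^{|d|}n!$. By Brown's formula, the entries of $\bR^\star|_{w=0}$ are obtained by applying fixed monomials in the operators $z\partial_{t_i}+\partial_{t_i}u_\alpha$ to the stationary phase series of the mirror at a non-degenerate critical point \cite[Propositions 4.2, 4.8 and \S6.2]{Koto}. These series satisfy the bound by \cite[Lemma 7.10]{CCIT}, restated as \cite[Lemma 5.9]{Koto}.
\end{proof}

\subsection{Shift Operators}

The shift operators of \cite{BMO} were extended to big quantum cohomology by Iritani. We use the following form of \cite[Theorem 3.14]{Ir17}. For $\kappa\in\Z^N$ there is a matrix $S_\kappa$, a formal series in the Novikov and bulk variables with coefficients \emph{polynomial} in $(\lambda,z)$, such that
\begin{equation}\label{eq:shiftL}
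(\alpha^*\bL_X)(\lambda)\,S_\kappa=\Delta_{\alpha,\kappa}\cdot(\alpha^*\bL_X)(\lambda-\kappa z),\qquad
\Delta_{\alpha,\kappa}=\prod_a\frac{\prod_{n\le0}(a+nz)}{\prod_{n\le-a(\kappa)}(a+nz)}.
\end{equation}
Here $a$ runs over the weights of $T_\alpha X$, the coordinates of $\hsigma$ are held fixed, and a Novikov monomial on the right has been set to $1$.

Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$.

\begin{proposition}\label{prop:system}
Near each point of $\cZ$, the formal matrix $Y=e^{u/z}R$ satisfies a system
\begin{align}
z\partial_{t_a}Y&=Y\,C_a(\lambda,t),\label{eq:F}\\
(\cE+z\partial_z)Y&=Y\mu,\label{eq:H}\\
Y(\lambda-e_jz,t,z)&=Y(\lambda,t,z)\,S_j(\lambda,t,z).\label{eq:S}
\end{align}
Here $\mu$ is constant, $C_a$ is holomorphic, and $S_j$ is invertible and holomorphic for $z$ in a disc about $0$.
\end{proposition}

\begin{proof}
The first two equations restate Theorem \ref{thm:koto}(2).

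We show that $S_\kappa$ converges. Write $\bL_X=e^{\hsigma^{(2)}/z}\widetilde\bL$, where $\hsigma^{(2)}$ is the divisor part of $\hsigma$. Let $\hat y$ consist of the exponentiated divisor coordinates and the other bulk coordinates. Then $\widetilde\bL$ is a power series in $\hat y$ with constant term $1$, and it satisfies
\[
z\sum_a\hat y_a\partial_{\hat y_a}\widetilde\bL=\widetilde\bL\,G(\lambda,\hat y)-G(\lambda,0)\widetilde\bL
\]
with $G$ holomorphic and $G(\lambda,0)=\sum P_i\cup$. This equation is regular singular. Hence $\widetilde\bL$ converges for small $\hat y$, uniformly on any compact set of small $(\lambda,z)$ on which $z\neq 0$ and $dz+\operatorname{ad}G(\lambda,0)$ is invertible for all $d\ge1$.

The eigenvalues of $\operatorname{ad}G(\lambda,0)$ and the tangent weights form a finite set of integral linear forms in $\lambda$. Choose radii $r_N\ll\dots\ll r_1\ll r_0\ll1$ so that each non-zero form $a$ in this set satisfies $0<|a(\lambda)|<|z|$ on the torus $|\lambda_j|=r_j$, $|z|=r_0$. Then $a(\lambda)\notin\Z z$ on this torus. So $\widetilde\bL(\lambda)$ and $\widetilde\bL(\lambda-\kappa z)$ converge there, and $\Delta_{\alpha,\kappa}$ and the inverse of the localization map are bounded.

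By \eqref{eq:shiftL}, $S_\kappa$ is a Laurent monomial times a power series in $\hat y$ which converges uniformly on the torus. Its coefficients are polynomials, so by the maximum principle it converges on the enclosed polydisc. We take $\mathcal U$ small enough that this applies to $\kappa=e_1,\dots,e_N$.

Stirling's series satisfies $\gamma(a-z)=a\gamma(a)$, whence $\hGamma_\alpha(\lambda-\kappa z)=\Delta_{\alpha,\kappa}\hGamma_\alpha(\lambda)$. Thus \eqref{eq:formal} and \eqref{eq:shiftL} give \eqref{eq:S} for the shift at fixed $\hsigma$. To pass to the shift at fixed $t$, compose $S_{e_j}$ with parallel transport from $\hsigma(\lambda,t,0)$ to $\hsigma(\lambda-e_jz,t,0)$. The displacement is divisible by $z$, so this transport is holomorphic at $z=0$.

Equation \eqref{eq:S} now holds on the initial branch, and hence on all branches. It also shows that $S_j|_{z=0}$ is invertible.
\end{proof}

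\section{Sectorial Solutions}\label{sec:sector}

In this section \eqref{eq:F}--\eqref{eq:S} is an arbitrary system of the form in Proposition \ref{prop:system}. It is defined near a point $p_0=(\lambda^0,t^0)$, and $\cE-\sum\lambda_j\partial_{\lambda_j}$ is a holomorphic combination of the $\partial_{t_a}$. We assume that there is a formal solution $e^{u/z}R$, with $u$ diagonal and holomorphic and with $R$ invertible and bounded as in Lemma \ref{lem:slice}(2). The integrability conditions of the system then hold, because they hold as power series in $z$.

\begin{definition}
A \emph{lift} over an arc $I$ is a holomorphic solution $Y_I=e^{u/z}R_I$ of \eqref{eq:F}--\eqref{eq:S}, on the product of a neighborhood of $p_0$ with a sector over $I$, such that $R_I\sim R$.
\end{definition}

\subsection{Existence in One Direction}

We use the following form of H\"ormander's theorem \cite[Chapter VIII, Theorem 6.1]{Dem}. Let $\mathcal V$ be a Hermitian holomorphic vector bundle on a Stein open subset of $\C^N/\Z^N$, with the flat K\"ahler metric. Suppose that its curvature is bounded below, in the sense of Nakano, by a positive continuous function $b$. Then a $\bar\partial$-closed $\mathcal V$-valued $(0,1)$-form $g$ with $\int|g|^2/b<\infty$ equals $\bar\partial h$ for some square integrable $h$.

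\begin{proposition}\label{prop:local}
There is a lift over each single direction $\vartheta$.
\end{proposition}

\begin{proof}
The idea is to regard solutions as holomorphic sections of a vector bundle in the variables $e^{2\pi i\lambda_j/z}$, and to correct an almost holomorphic section.

\emph{Step 1: an approximate solution.}
A truncated Laplace transform gives a holomorphic $\widetilde R\sim R$ on a sector over $\vartheta$. A function with zero Gevrey expansion is exponentially small. Therefore the $\alpha$-th row $\widetilde Y_\alpha$ of $\widetilde Y=e^{u/z}\widetilde R$ solves the system up to errors $O(|e^{u_\alpha/z}|e^{-c/|z|})$. We fix this $c$ for the rest of the proof. It suffices to find, for each $\alpha$, an exact row solution $y$ with
\begin{equation}\label{eq:goal}
y-\widetilde Y_\alpha=O\bigl(|e^{u_\alpha/z}|e^{-c/(4|z|)}\bigr)
\end{equation}
on a smaller domain.

\emph{Step 2: two extra variables.}
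Add two variables $\lambda',\lambda''$ on which nothing depends, with base values $1$ and $i$ and with trivial shift matrices. Add $\lambda'\partial_{\lambda'}+\lambda''\partial_{\lambda''}$ to $\cE$. Suppose that $y$ solves the enlarged problem. Its average over the translations
\[
(\lambda',\lambda'')\mapsto(\lambda'-s'z,\ \lambda''-s''z),\qquad 0\le s',s''\le1,
\]
is again a solution satisfying \eqref{eq:goal}. By periodicity the average is independent of $\lambda',\lambda''$, so it solves the original problem.

After renumbering we may thus assume that $\lambda^0_1=1$ and that $\nu^0=\lambda^0e^{-i\vartheta}$ has non-zero imaginary part.

\emph{Step 3: a vector bundle.}
Equations \eqref{eq:F} and \eqref{eq:H} define a flat connection along the local fibers of $(\lambda,t,z)\mapsto\nu=\lambda/z$. Its coefficients are $O(1/|z|)$. A row solution of these two equations is therefore determined by its restriction
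\[
f(\nu)=y(\nu/\nu_1,\ t^0,\ 1/\nu_1)
\]
to the transversal $\{\lambda_1=1,\ t=t^0\}$. By integrability, \eqref{eq:S} is equivalent to equations
\begin{equation}\label{eq:diff}
f(\nu-\kappa)=f(\nu)A_\kappa(\nu)\qquad(\kappa\in\Z^N),
\end{equation}
where $A_{\kappa+\kappa'}(\nu)=A_\kappa(\nu)A_{\kappa'}(\nu-\kappa)$. The holomorphic matrices $A_{\pm e_j}$ are bounded, since they are built from $S_j^{\pm1}$ and from transport over a distance $O(|z|)$. Let $\widetilde F$ be the restriction of $\widetilde Y$ to the transversal.

Choose a real linear function $\varrho$ of $\im\nu$ with $\varrho(\nu^0)=1$, and put $\xi(\nu)=\re(\nu-\varrho\nu^0)$. For small $\eps>0$ and then large $\varrho_0$, set
\[
\cK_\eps=\{\nu : \varrho>\varrho_0,\ |\im(\nu-\varrho\nu^0)|<\eps\varrho,\ |\xi(\nu)|_\infty<\eps\varrho\}.
\]
Put $a_\alpha=\re(u_\alpha(p_0)e^{-i\vartheta})$ and $a=\diag(a_\alpha)$. On $\cK_\eps$ we have
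\[
1/|z|=(1+O(\eps))\varrho,\qquad |e^{u_\alpha/z}|=e^{(a_\alpha+O(\eps))\varrho}.
\]
The image $D$ of $\cK_\eps$ in $\C^N/\Z^N$ is a logarithmically convex Reinhardt domain, hence Stein. The slices of $\cK_\eps$ with fixed $\im\nu$ are large cubes. So the cocycle $A_\kappa$ defines a holomorphic vector bundle $\mathcal V$ on $D$, whose sections are the solutions of \eqref{eq:diff} on $\cK_\eps$.

\emph{Step 4: an almost holomorphic frame.}
Take $\chi\in C_c^\infty((-1,1)^N)$ whose integer translates add up to $1$. The rows of
\[
F^\flat(\nu)=\sum_{\kappa}\chi(\xi(\nu)-\kappa)\,\widetilde F(\nu-\kappa)A_\kappa(\nu)^{-1}
\]
are smooth sections of $\mathcal V$. The strip $|\xi|_\infty<2$ covers $D$, and on it only boundedly many $\kappa$ occur. Step 1 and Cauchy's estimates give
\begin{equation}\label{eq:flat}
e^{-a\varrho}(F^\flat-\widetilde F)=O(e^{(-c+O(\eps))\varrho}),\qquad (e^{-a\varrho}\widetilde F)^{\pm1}=O(e^{O(\eps)\varrho})
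\end{equation}
on the strip, together with derivatives of order at most two. So the rows of $G=e^{-a\varrho}F^\flat$ form a frame of $\mathcal V$. Since $\widetilde F$ is holomorphic,
\[
\bar\partial G=(-a\,\bar\partial\varrho+\Theta)\,G,
\]
where $\Theta$ and its first derivatives are $O(e^{-3c\varrho/4})$.

Declare this frame orthonormal. The form $a\,\bar\partial\varrho$ is diagonal with constant coefficients, so the Chern curvature is $O(e^{-3c\varrho/4})$.

\emph{Step 5: the correction.}
Multiply the metric by $e^{-2\psi}$, where
\[
\psi=(a_\alpha-c/2)\varrho+\eps\sqrt{1+|\im\nu|^2}.
\]
The Levi form of $\psi$ is at least a positive multiple of $\varrho^{-3}$. For large $\varrho_0$ the same is then true of the curvature of the new metric. In the old metric, $\bar\partial F^\flat_\alpha$ has norm $O(e^{(a_\alpha-3c/4)\varrho})$. H\"ormander's theorem gives $h$ with
\[
\bar\partial h=\bar\partial F^\flat_\alpha,\qquad \int_D|h|^2e^{-2\psi}<\infty .
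\]
Thus $f=F^\flat_\alpha-h$ is a holomorphic solution of \eqref{eq:diff}.

By \eqref{eq:flat}, the old metric and the Euclidean metric differ on the strip by a factor $O(e^{O(\eps)\varrho})$. The mean value inequality for the holomorphic function $f-\widetilde F_\alpha$ now gives
\begin{equation}\label{eq:err}
f-\widetilde F_\alpha=O\bigl(e^{(a_\alpha-c/2+O(\eps))\varrho}\bigr)
\end{equation}
on $\cK_{\eps/2}\cap\{|\xi|_\infty\le1\}$. Any point of $\cK_{\eps/2}$ is reached from this set in $O(\eps\varrho)$ steps $\pm e_j$. Each step multiplies the difference by a bounded matrix and adds an error from Step 1. Hence \eqref{eq:err} holds on all of $\cK_{\eps/2}$.

Finally, extend $f$ by parallel transport to a solution $y$, for $p$ near $p_0$ and $\arg z$ near $\vartheta$. The transport is over a distance $O(\eps)$, so by Gronwall's inequality it costs a further factor $e^{O(\eps)/|z|}$. For small $\eps$ we obtain \eqref{eq:goal}.
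\end{proof}

\subsection{Stokes Multipliers}

Put $Z_{\alpha\beta m}=u_\alpha-u_\beta-2\pi i\,m\cdot\lambda$.

\begin{proposition}\label{prop:stokes}
Let $Y$ and $Y'$ be lifts over a direction $\vartheta$. There are constants $n_{\alpha\beta m}$ such that, near $p_0$ and on a sector over $\vartheta$,
\begin{gather}
(Y'Y^{-1})_{\alpha\beta}=\delta_{\alpha\beta}+\sum_{m\in\Z^N}n_{\alpha\beta m}e^{2\pi i\,m\cdot\lambda/z},\label{eq:fourier}\\
|n_{\alpha\beta m}e^{-Z_{\alpha\beta m}/z}|\le Ce^{-c(1+|m|)/|z|}.\label{eq:bound}
\end{gather}
In particular, $n_{\alpha\beta m}\ne0$ implies
\begin{equation}\label{eq:support}
\re\bigl(Z_{\alpha\beta m}(p_0)e^{-i\vartheta}\bigr)\ge c(1+|m|).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:F}, the matrix $K=Y'Y^{-1}-1$ is independent of $t$. For fixed small $z$ it is holomorphic in $\nu=\lambda/z$ on a box of size comparable to $1/|z|$, and it is $\Z^N$-periodic by \eqref{eq:S}. Its Fourier coefficients
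\[
n_{\alpha\beta m}=\int_{\lambda/z+[0,1]^N}K_{\alpha\beta}(\nu z,z)\,e^{-2\pi i\,m\cdot\nu}\,d\nu
\]
are independent of $\lambda$. By \eqref{eq:H} they are also independent of $z$. This proves \eqref{eq:fourier}.

The two lifts have the same Gevrey expansion, so $e^{-u/z}Ke^{u/z}=O(e^{-c/|z|})$. The integral then shows that
\[
|n_{\alpha\beta m}e^{-Z_{\alpha\beta m}(p)/z}|\le Ce^{-c/|z|}
\]
for all $p$ in a ball about $p_0$, with $C$ independent of $m$.

Let $b>0$ be small and $|p-p_0|<b$. Apply the last inequality at a point $p'$ obtained by moving $\lambda$ a distance $b$, in the direction that increases $\re(2\pi i\,m\cdot\lambda/z)$ by $2\pi b|m|/|z|$. Since $u$ changes by $O(b)$, the bound at $p$ improves to
\[
C\exp\bigl(-(c-O(b)+2\pi b|m|)/|z|\bigr).
\]
This is \eqref{eq:bound}. Letting $z\to0$ gives \eqref{eq:support}.
\end{proof}

\begin{theorem}\label{thm:arc}
There is a lift over every closed arc of length less than $\pi$.
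\end{theorem}

\begin{proof}
By Proposition \ref{prop:local} and compactness, it suffices to glue a lift $Y$ over $[\vartheta_-,\vartheta]$ to a lift $Y'$ over $[\vartheta,\vartheta_+]$, where $\vartheta_+-\vartheta_-<\pi$.

Let $\Gamma$ be the set of triples $(\alpha,\beta,m)$ satisfying \eqref{eq:support}. It is closed under the composition $(\alpha,\beta,m)(\beta,\beta',m')=(\alpha,\beta',m+m')$, for which $Z$ is additive. Hence the matrix Fourier series supported in $\Gamma$ for which the norm
\[
\sum|n_{\alpha\beta m}|\exp\bigl(-A\re(Z_{\alpha\beta m}(p_0)e^{-i\vartheta})\bigr)
\]
is finite form a Banach algebra. By \eqref{eq:bound}, $K=Y'Y^{-1}-1$ has norm less than $1$ when $A$ is large.

Let $\Gamma_+\subset\Gamma$ consist of the triples with $\arg Z(p_0)\ge(\vartheta_-+\vartheta_+)/2$, arguments being taken within $\pi/2$ of $\vartheta$. Let $\Gamma_-$ be its complement. On $\Gamma_\pm$, inequality \eqref{eq:support} holds with a smaller constant for every direction between $\vartheta$ and $\vartheta_\pm$. It persists for nearby directions and for $p$ near $p_0$. Consequently, if an element $K_\pm$ of the algebra is supported in $\Gamma_\pm$, then $e^{-u/z}K_\pm e^{u/z}$ converges and is exponentially small on a sector over that arc.

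Let $\mathrm{pr}_+$ be the projection onto the part supported in $\Gamma_+$. The contraction principle gives a solution of $K_+=-\mathrm{pr}_+(K+K_+K)$. Then $(1+K_+)(1+K)=1+K_-$ with $K_-$ supported in $\Gamma_-$. The lifts $(1+K_+)Y'$ and $(1+K_-)Y$ agree over $\vartheta$.
\end{proof}

\section{Analytic Decomposition}\label{sec:lift}

\subsection{Extension in the Base Directions}

Put $\rad=\sum w_a\partial_{w_a}$. The next estimate is of the same kind as those in \cite[\S4]{Ir07}.

\begin{lemma}\label{lem:extend}
Let $A(w)$ be a holomorphic matrix near $w=0$, depending holomorphically on further parameters, with $A(0)$ nilpotent. Consider the equation $z\,\rad f=Af$.

{\rm(1)} For $z\ne0$, each $f_0$ with $A(0)f_0=0$ extends to a unique solution $f=Pf_0$ holomorphic at $w=0$. For every $\eps>0$ we have $|P|\le Ce^{\eps/|z|}$ when $w$ is small.

{\rm(2)} Let $\hat f$ be a solution in formal power series in $(w,z)$. Suppose that $f_0(z)\sim\hat f|_{w=0}$ on a sector and that $A(0)f_0=0$. Then $Pf_0\sim\hat f$ for small $w$.
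\end{lemma}

\begin{proof}
Let $A_d$ and $P_d$ be the homogeneous parts of degree $d$ in $w$, and suppose $A_0^\ell=0$. The solution is given by
\[
P_0=1,\qquad P_d=(dz-A_0)^{-1}\sum_{e=1}^dA_eP_{d-e}.
\]
Thus $P_d=\sum_{j\le\ell d}P_{d,j}z^{-j}$.

On the circle $|z|=1/d$ we have $|(d'z-A_0)^{-1}|\le C(d/d')^\ell$ for $1\le d'\le d$. Expanding the recursion into $2^{d-1}$ products gives
\[
|P_d|\le(C|w|)^d\,(d^d/d!)^\ell
\]
on this circle. We now use Cauchy's estimate together with $d^d/d!\le e^d$ and $j!\le(\ell d)^j$. After enlarging $C$ we obtain
\[
|P_{d,j}|\le(C|w|)^d/j!.
\]
Since $d\ge j/\ell$, summation gives $|P|\le2\exp((C|w|)^{1/\ell}/|z|)$ for small $w$. This proves (1).

For (2), write $\hat f_0=\hat f|_{w=0}$, and let the superscript ${<}n$ denote truncation in $z$. By uniqueness $\hat f=P\hat f_0$, so
\[
Pf_0-\hat f^{<n}=\sum_{d}\sum_{j\le\ell d}P_{d,j}z^{-j}\bigl(f_0-\hat f_0^{<n+j}\bigr).
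\]
The general term is at most $(C|w|)^dC^{n+j+1}2^{n+j}n!\,|z|^n$. For small $w$ the sum has the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}

Consider the connection $\nabla$ on homomorphisms from $\nabla^E$ to $\bigoplus\tau_\alpha^*\nabla^B$. By Theorem \ref{thm:koto}, its matrix along $w_a\partial_{w_a}$ is $z^{-1}$ times a holomorphic matrix independent of $z$. At $w=0$ this matrix is the commutator with $\phi_j\cup$ if $w_a=x_j$, and it is zero otherwise. So Lemma \ref{lem:extend} applies to $\nabla_\rad$.

Let $e^{u/z}R_I$ be a lift for $X$, given by Proposition \ref{prop:system} and Theorem \ref{thm:arc}. The matrix $f_0=R_I(\lambda+\Lambda,t,z)$ is $H^*(B)$-linear, so it is killed by the commutators above. Define
\[
\bR_I=Pf_0 .
\]
Lemmas \ref{lem:slice} and \ref{lem:extend} give $\bR_I\sim\bR$. In particular $\bR_I$ is invertible for small $z$.

Let $\mathsf D$ be one of the operators $\nabla_{\partial_{t_a}}$, $\nabla_{w_a\partial_{w_a}}$, or the grading operator on homomorphisms. It commutes with $\nabla_\rad$, so $\mathsf D\bR_I$ solves the radial equation. We claim that $\mathsf D\bR_I$ vanishes at $w=0$.
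\begin{itemize}
\item For $\partial_{t_a}$ this is the base change of \eqref{eq:F}.
\item For $w_a\partial_{w_a}$ it is the $H^*(B)$-linearity of $f_0$.
\item For the grading it is the base change of \eqref{eq:H}. Here we use that $\mu_E=\mu_X+\mu_B$, that $[\mu_B,\Lambda_j]=\Lambda_j$, and that $R_I$ is independent of $t_0$.
\end{itemize}
By uniqueness $\mathsf D\bR_I=0$, which proves (1).

The matrix $\Phi_{\alpha\beta m}$ is a flat homomorphism from $\tau_\beta^*\nabla^B$ to $\tau_\alpha^*\nabla^B$. Recall that $e^{-\tau/z}\bL_B(\tau)$ is holomorphic in the K\"ahler parameters of $B$ and equals $1$ where they vanish. By Lemma \ref{lem:slice}, $\Phi_{\alpha\beta m}$ is therefore holomorphic at $w=0$, with value $\exp(-Z_{\alpha\beta m}(\lambda+\Lambda,t)/z)$.

By Cauchy's estimates, \eqref{eq:bound} survives the substitution $\lambda\mapsto\lambda+\Lambda$. Lemma \ref{lem:extend}(1) with $\eps=c/2$ then gives the bound in \eqref{eq:stokesE}. The two sides of the identity in \eqref{eq:stokesE} are flat, and they agree at $w=0$ by \eqref{eq:fourier}. Hence they are equal.

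The constants $n_{\alpha\beta m}$ were defined from $X$ alone. If $\lambda=0$ at $p_0$, the left side of \eqref{eq:support} is bounded, so only finitely many of them are non-zero. \qed

\section{The Borel Transform}\label{sec:borel}

Cover the circle by three closed arcs of length less than $\pi$. Each point of $\cZ$ has a neighborhood on which Theorem \ref{thm:lift} holds for these arcs. We take these neighborhoods to be products with a polydisc in $w$, and we let $W$ be their union. In Sections \ref{subsec:terms} and \ref{subsec:cont} we fix $p\in W$ and $\alpha\in F$.

\subsection{Exponential Terms}\label{subsec:terms}

Let $\cH_{\beta m}$ be the local system of matrix solutions of
\begin{equation}\label{eq:ode}
z^2\partial_z\Phi=\sU_\alpha\Phi-\Phi\,(\sU_\beta+2\pi i\,m\cdot\lambda)-z[\mu_B,\Phi].
\end{equation}
The matrix $\bL_B(\tau_\beta)$ intertwines $z\partial_z-\sU_\beta/z+\mu_B$ with $z\partial_z-c_1(B)/z+\mu_B$, and the latter operator commutes with $\Lambda_j/z$. It follows that
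\[
\Phi_{\alpha\beta m}\in\cH_{\beta m},\qquad
\cH_{\beta m}\,\Phi_{\beta\beta'm'}\subset\cH_{\beta',m+m'},\qquad
\cH_{\beta m}=e^{2\pi i\,m\cdot\lambda/z}\cH_{\beta0}.
\]
The last equality makes all constants below independent of $m$.

By the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Wasow}, on any sufficiently narrow sector there is a decomposition
\[
\cH_{\beta m}=\bigoplus_{v\in\Sigma_{\alpha\beta m}}\cH_{\beta m}^v
\]
with the following property. For $0\ne\Phi\in\cH^v_{\beta m}$, the norm $|e^{v/z}\Phi|$ lies between constant multiples of $h(|z|)^{-1}$ and $h(|z|)$, where $h(s)=C\exp(Cs^{-\varkappa})$ with $0<\varkappa<1$. If $B$ has exponential type at all the $\tau_\beta$, we may take $h(s)=Cs^{-C}$.

Subdivide the three arcs. We obtain closed sectors $V_1,\dots,V_J$ of a common small radius $\eps$, in counterclockwise order, each carrying such decompositions and a lift $\bR_j=(\bR_{j,\beta})_\beta$. Call the ray shared by two consecutive sectors a \emph{wall}. We move the walls slightly so that, for the direction $\vartheta$ of any wall, the function $v\mapsto\re(ve^{-i\vartheta})$ is injective on each $\Sigma_{\alpha\beta m}$.

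A \emph{term} on $V_j$, with \emph{charge} $m$ and \emph{exponent} $v$, is a product $f=\Phi\,\bR_{j,\beta}$ with $\Phi\in\cH^v_{\beta m}$. Let $\|f\|$ be the maximum of $|e^{v/z}\Phi|$ on the outer arc of $V_j$. After enlarging $h$ by a constant factor, we have
\begin{equation}\label{eq:term}
|f(z)|\le\|f\|\,h(|z|)\,|e^{-v/z}|.
\end{equation}

\begin{lemma}\label{lem:wall}
On a wall of direction $\vartheta$, a term $f$ is a sum $f^\circ+\sum f'$ of terms on the adjacent sector with the following properties. The term $f^\circ$ has the same charge and exponent as $f$. The other terms have charges $m'$, exponents $v'$ and \emph{gaps} $g'=\re((v'-v)e^{-i\vartheta})$ satisfying
\begin{equation}\label{eq:gap}
g'\ge c(1+|m'-m|),\qquad \|f^\circ\|+\sum\|f'\|e^{-g'/\eps}\le C\|f\|.
\end{equation}
Similarly, $\bR_{j+1,\alpha}-\bR_{j,\alpha}$ is a sum of terms $f'$ satisfying \eqref{eq:gap} with $m=0$, $v=0$, $f^\circ=0$ and $\|f\|$ replaced by $1$. In both cases each charge occurs finitely many times.
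\end{lemma}

\begin{proof}
Express $\bR_{j,\beta}$ through the adjacent lift by \eqref{eq:stokesE}. Then decompose $\Phi$ and each product $n_{\beta\beta'm''}\Phi\,\Phi_{\beta\beta'm''}$ according to exponents on the adjacent sector. Distinct exponents have distinct growth rates along the wall, so no non-zero component grows exponentially faster than the whole sum.

For $\Phi$ this shows that each component has $v'=v$ or has a positive gap. Only finitely many such gaps occur, so they are at least $c$.

For the products, the bound in \eqref{eq:stokesE} gives $g'\ge c(1+|m''|)$. Evaluating at $z=\eps e^{i\vartheta}$ gives $\|f'\|e^{-g'/\eps}\le C\|f\|e^{-c(1+|m''|)/\eps}$, which is summable in $m''$.

The assertion about $\bR_{j+1,\alpha}-\bR_{j,\alpha}$ is the same argument with $\Phi=1$.
\end{proof}

For a term $f$ and a direction $\vartheta$ in its sector, put
\[
M_f^\vartheta(\zeta)=\int_0^{\eps e^{i\vartheta}}e^{\zeta/z}f(z)\frac{dz}{z^2}.
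\]
By \eqref{eq:term}, this is holomorphic where the \emph{depth} $\delta=\re((v-\zeta)e^{-i\vartheta})$ is positive, and
\begin{equation}\label{eq:M}
|M^\vartheta_f(\zeta)|\le\|f\|H(\delta)e^{-\delta/\eps},\qquad
H(\delta)=\int_0^\eps h(s)e^{-\delta(1/s-1/\eps)}\frac{ds}{s^2}.
\end{equation}
The function $H$ is finite and decreasing on $\delta>0$. In the case of exponential type, $H(\delta)\le C(1+\delta^{-C})$.

As long as the depth stays positive, we may change $\vartheta$ by two rules.
\begin{itemize}
\item[(a)] If $\vartheta$ moves inside the sector of $f$, then $M_f^\vartheta$ changes by an integral over an arc of $|z|=\eps$. This is an entire function of $\zeta$, bounded by $C\|f\|e^{|\zeta-v|/\eps}$.
\item[(b)] On a wall, $M_f^\vartheta=M^\vartheta_{f^\circ}+\sum M^\vartheta_{f'}$, and $f'$ has depth greater than $g'$. Termwise integration is justified by \eqref{eq:term} and \eqref{eq:gap}.
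\end{itemize}

\subsection{Proof of Theorem \ref{thm:borel}}\label{subsec:cont}

The Cauchy--Heine formula expresses $2\pi i\,\bR^{(n)}_\alpha$ as the sum of the integrals of $z^{-n-1}\bR_{j,\alpha}$ over the outer arcs and of $z^{-n-1}(\bR_{j+1,\alpha}-\bR_{j,\alpha})$ over the walls. Summing over $n$ and using Lemma \ref{lem:wall}, we find for $|\zeta|<c$ that
\begin{equation}\label{eq:CH}
2\pi i\,\varphi_\alpha(\zeta)=(\text{an entire function of exponential type})+\sum M^\vartheta_{f}(\zeta).
\end{equation}
From now on $c$ is the constant in \eqref{eq:gap}.

\emph{Continuation.}
Let $\zeta(s)$, $0\le s\le L$, be a path as in (1), with speed at most $1$. We say that the terms in \eqref{eq:CH} are born at time $0$. A term born at time $s_0$ with gap $g$ will always have depth at least $g$ at that time. Call it \emph{active} if $s_0+g/2<L$, and \emph{inactive} otherwise.

An inactive term keeps its direction. Its depth is at least $\max(c/4,\ g-L-c/4)$ on the $c/4$-neighborhood of the rest of the path.

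An active term keeps its direction until time $s_0+g/2$. After that, provided that the path avoids its exponent $v$, we can move $\vartheta$ so that the depth stays positive and only finitely many walls are crossed. We apply (a) between walls and (b) at each crossing. In (b) we regard $f^\circ$ as the continuation of $f$, and the $f'$ as its children, born at the time of the crossing.

The gaps of an active term and of all its ancestors add up to less than $2L$. By \eqref{eq:gap}, the term therefore belongs to one of the first $2L/c$ generations, and its charge satisfies $|m|\le2L/c$. So its exponent lies in $\Omega_L$ and is indeed avoided by the path. It also follows that there are only finitely many active terms and finitely many crossings.

By \eqref{eq:gap} and \eqref{eq:M}, the inactive children born at one crossing of $f$ give a series which converges uniformly near the rest of the path. Its sum is at most $C\|f\|e^{L/\eps}$. The inactive terms of \eqref{eq:CH} are bounded in the same way. Thus \eqref{eq:CH} continues along the path, which proves (1).

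\emph{Growth along a ray.}
Now let $\zeta(s)=se^{i\theta}$. For an active term, first rotate $\vartheta$ to $\arg(v-\zeta(s))$, and then let it follow this argument. The first rotation is by less than $\pi/2$. The second is monotone and by less than $\pi$. So each active term crosses at most $2J$ walls, and its final depth is $|v-\zeta(L)|$.

Let $G(f)$ be the sum of the gaps of $f$ and of its ancestors. By \eqref{eq:gap} and induction, the sum of $\|f\|e^{-G(f)/\eps}$ over the $n$-th generation is at most $C^n$. Active terms have $G(f)<2L$ and $n\le2L/c$. The sum of their norms is therefore at most $e^{C(1+L)}$, and their exponents satisfy $|v|\le C(1+L)$. Adding the contributions of (a), of the inactive terms, and of \eqref{eq:M} at the endpoint, we get
\begin{equation}\label{eq:growth}
|\varphi_\alpha(Le^{i\theta})|\le e^{C(1+L)}\Bigl(1+H\bigl(\dist(Le^{i\theta},\Omega_L)\bigr)\Bigr).
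\end{equation}

Exclude the countably many arguments of the non-zero points of the sets $\Sigma_{\alpha\beta m}$. Then $\varphi_\alpha$ continues along the whole ray.

Suppose that $\lambda\in\C\cdot\Z^N$. The union of the $\Sigma_{\alpha\beta m}$ is then finite, or is a finite union of parallel arithmetic progressions. In the latter case exclude also the two directions of the progressions. The distance in \eqref{eq:growth} is now bounded below for $L\ge1$, and the growth is exponential.

Suppose instead that $B$ has exponential type. Exclude the $\theta$ such that, for infinitely many $m$, some non-zero $v\in\bigcup_\beta\Sigma_{\alpha\beta m}$ has $|\theta-\arg v|<e^{-|m|}$. Since $\sum_me^{-s|m|}<\infty$ for every $s>0$, these $\theta$ form a set of Hausdorff dimension zero. For the remaining $\theta$ and $L\ge1$, the distance in \eqref{eq:growth} is at least $c_\theta e^{-2L/c}$ with $c_\theta>0$. As $H(\delta)\le C(1+\delta^{-C})$, the growth is again exponential. \qed

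\subsection{Divergence}

The following shows that the sectors in Theorem \ref{thm:lift} cannot be replaced by a disc about $z=0$.

\begin{proposition}\label{prop:div}
If $\dim X>0$, the points of $W$ at which $\bR$ converges form a meager set.
\end{proposition}

\begin{proof}
The set in question is a countable union of closed sets $\{p:|\bR^{(n)}(p)|\le C^{n+1}\text{ for all }n\}$. Suppose that one of them has an interior point.

Uniform convergence of a flat series propagates along paths with $\lambda$ fixed. Indeed, parallel transport extends the sum holomorphically for $z\ne0$. By the identity theorem, the Laurent coefficients of the extension are those of the given series. By the maximum principle, convergence also extends across the divisors $x_j=0$ and $q_i=0$ wherever the coefficients are holomorphic.

Moving to $w=0$, we find that $R$ converges uniformly on an open subset of $\cZ$. Now move $q$ close to $0$, with $\lambda$ fixed and generic. We arrive at a convergent branch $(u',R')$, which we compare with the initial branch $(u,R)$.

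The differentials of the $u_\beta$ in $t$ are pairwise distinct near $q=0$. By \eqref{eq:F}, for each $\alpha$ there is therefore a $\beta$ such that
\[
u'_\alpha=u_\beta+b(\lambda),\qquad R'_\alpha=g(\lambda,z)R_\beta,
\]
with $g$ an invertible series. Equation \eqref{eq:S} gives
\[
e^{(b(\lambda-e_jz)-b(\lambda))/z}g(\lambda-e_jz,z)=g(\lambda,z).
\]
At $z=0$ this says that $\partial_{\lambda_j}b$ is a constant in $2\pi i\Z$. So the exponential factor is $1$, and $g$ is independent of $\lambda$.

Thus $g(z)R_\beta$ is flat and convergent, and its convergence propagates to $q=0$. By \eqref{eq:formal}, the series
\[
g(z)\prod_a\exp\Bigl(-\sum_{n\ge1}\frac{B_{2n}}{2n(2n-1)}\Bigl(\frac za\Bigr)^{2n-1}\Bigr)
\]
converges uniformly for $\lambda$ in an open set. The weights $a$ of $T_\beta X$ are linearly independent, so we may take the logarithmic derivative with respect to one of them. This would make $\sum_n B_{2n}z^{2n-1}/(2n\,a^{2n})$ convergent, which it is not.
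\end{proof}

\subsection{An Example}

\begin{example}
Let $X=\PP^1$ and $a=\lambda_1-\lambda_2$, and put $s=\sqrt{a^2+4q}$. Up to a constant the mirror phase function is $\xi+q/\xi+a\log\xi$. Its critical values differ by
\[
Z=2s+a\log\frac{a-s}{a+s}.
\]
For any base $B$, the singularities of the Borel transform at $w=0$ lie in $\{0,\pm Z\}+2\pi ia\Z$. The progression $2\pi ia\Z$ is the one seen in Stirling's series. At $a=0$ the set collapses to $\{0,\pm4\sqrt q\}$, the differences of the eigenvalues of $c_1(\PP^1)\star$.

For $w\ne0$ each of these points spreads into a finite cluster $\Sigma_{\alpha\beta m}$ determined by the quantum spectrum of $B$. The constants in \eqref{eq:stokesE} remain those of $\PP^1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Balser} W. Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.

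\bibitem{BMO} A. Braverman, D. Maulik and A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem{Brown} J. Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014); arXiv:0901.1290.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).

\bibitem{CGT} T. Coates, A. Givental and H.-H. Tseng, \emph{Virasoro constraints for toric bundles}, arXiv:1508.06282.

\bibitem{CV} G. Cotti and A. Varchenko, \emph{Equivariant quantum differential equation and qKZ equations for a projective space: Stokes bases as exceptional collections, Stokes matrices as Gram matrices, and B-theorem}, arXiv:1909.06582.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, 2012.

\bibitem{FIMS} H. Fuji, K. Iwaki, M. Manabe and I. Satake, \emph{Reconstructing GKZ via topological recursion}, Comm. Math. Phys. 371 (2019).

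\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Wall-crossing in coupled 2d-4d systems}, J. High Energy Phys. (2012).

\bibitem{Ir07} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. 610 (2007).

\bibitem{Ir17} H. Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017).

\bibitem{Ir20} H. Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne--Mumford stacks}, SIGMA 16 (2020).

\bibitem{Ir26} H. Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.

\bibitem{IK} H. Iritani and Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).

\bibitem{KS1} M. Kontsevich and Y. Soibelman, \emph{Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. 112 (2022).

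\bibitem{KS2} M. Kontsevich and Y. Soibelman, \emph{Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions}, arXiv:2402.07343.

\bibitem{Koto} Y. Koto, \emph{Convergence and analytic decomposition of quantum cohomology of toric bundles}, arXiv:2204.06473.

\bibitem{LLYZ} C. Li, Z. Liu, T. Y. Yu and C. Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.

\bibitem{Mil} T. Milanov, \emph{Convergence of the big $J$-function of a GKM manifold}, arXiv:2611.23650.

\bibitem{TV} V. Tarasov and A. Varchenko, \emph{Equivariant quantum differential equation, Stokes bases, and K-theory for a projective space}, Eur. J. Math. 7 (2021).

\bibitem{Wasow} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
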